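\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\def\cW{{\mathcal W}}
\def\cS{{\mathcal S}}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ren{{\rm ren}}
\def\Tr{\operatorname{Tr}}
\def\Dom{\operatorname{Dom}}
\def\diag{\operatorname{diag}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}
\title{Renormalization of bosonic quadratic Hamiltonians\\ to any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the ultraviolet cutoff from a bosonic quadratic Hamiltonian after subtracting the first $n$ orders of its vacuum energy. For a semibounded free part and a perturbation of relative bound zero, we find a necessary and sufficient condition for the limit to exist as a self-adjoint operator. It holds for every $n$ and for coupling constants of any size. The classical dynamics has to be implementable, which we show to be an explicit Hilbert--Schmidt condition, and the omitted terms up to the first even order have to converge. In the massive stable case we also compute the infimum of the limit.
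\end{abstract}

\section{Introduction}

A free Bose field in a static external field has the formal Hamiltonian
\begin{equation}\label{formal}
\hat H(\lambda)=\d\Gamma(h_0+\lambda h_1)+\tfrac\lambda2\hat a^*(g)+\tfrac\lambda2\hat a(g).
\end{equation}
Here $h_0$ is the free 1-particle energy, $h_1$ is Hermitian, $g$ is symmetric and $\lambda$ is a real coupling constant. This expression often fails to define an operator. The usual remedy is to introduce a cutoff $\Lambda$, expand the vacuum energy as $\inf\hat H_\Lambda(\lambda)=\sum_{j\geq2}\lambda^jE_{j,\Lambda}$, and subtract finitely many terms:
\begin{equation}\label{lim}
\hat H^{(n)}(\lambda):=\lim_{\Lambda\to\infty}\Big(\hat H_\Lambda(\lambda)-\sum_{j=2}^n\lambda^jE_{j,\Lambda}\Big).
\end{equation}
Convergence of Hamiltonians will always mean strong resolvent convergence to a self-adjoint operator. The case $n=1$ is normal ordering, and $n=2$ gives the {\em renormalized Hamiltonian} $\hat H^\ren$ of Dereziński \cite{De}. If $h_0$ has no mass gap, the counterterms are computed after adding a constant to $h_0$.

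We determine when (\ref{lim}) exists. Let $h_0$ be bounded from below and let $h_1,g$ have relative bound zero. Our main result, Thm \ref{main}, says that for odd $n$ and any $\lambda\neq0$ the limit exists {\em if and only if}
\begin{equation}\label{crit}
\begin{gathered}
(1+|h_0\otimes1+1\otimes h_0|)^{-1}g\ \text{ is Hilbert--Schmidt,}\\
\text{and }E_{n+1,\Lambda}\text{ converges.}
\end{gathered}
\end{equation}
For even $n$, existence for all $\lambda$ is equivalent to (\ref{crit}) together with the convergence of $E_{n+2,\Lambda}$. The full classical Hamiltonian need not be positive. Thus one or two terms of the perturbation series decide a nonperturbative question.

For $\hat H^\ren$ the criterion is explicit. If $h_1$ and $g$ are bounded, only its first line remains. If $h_0\geq m>0$, $h_1=0$ and $\gamma$ solves $h_0\gamma+\gamma\bar h_0=g$, then $\hat H^\ren$ exists iff
\[
\Tr\gamma\gamma^*+\Tr h_0(\gamma\gamma^*)^2<\infty.
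\]

Examples show that every even order of subtraction can be needed, and that the answer can depend on the shape of the cutoff. They also show that (\ref{crit}) is not sufficient if operator bounds are replaced by form bounds. For form compact perturbations we prove a substitute, in which the first line of (\ref{crit}) is replaced by a less explicit condition.

\subsection{Comparison with literature}

The closest earlier work is \cite{De}, whose framework we use. We quote the numbering of its arXiv version. Its existence criterion, Thm 3.18 (1), builds on Berezin \cite{Be} and Bruneau--Dereziński \cite{BD}. It says that if $g$ is bounded and satisfies the first line of (\ref{crit}), with $h_1=0$, then the classical dynamics is implemented by some Hamiltonian. The additive constant is left undetermined.

Under the same hypotheses on $h_0$ and $g$, Thm \ref{bounded} below shows that this condition is also necessary, and that a second order counterterm always produces the Hamiltonian. For semibounded $h_0$, Thm \ref{impl} extends the equivalence to unbounded $g$. Higher counterterms may then be needed, and Thm \ref{main} says exactly which ones.

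Thm 3.32 of \cite{De} gives a sufficient condition for the finiteness of the second order renormalized {\em energy}. It assumes smallness and the relations $h_1^2=g\bar g$, $h_1g=g\bar h_1$, and leaves aside the existence of the operator. Thms \ref{main} and \ref{compact} give necessary and sufficient conditions in all orders, without these relations.

Simultaneously diagonal $h$ and $g$ are classified in \cite{BD}. Normally ordered Hamiltonians are diagonalized in \cite{BB,NNS}, and Helfer \cite{Hel} observed that normal ordering need not suffice. Gamet \cite{Ga} removes the cutoff from rank one perturbations by subtracting the exact ground state energy. He also treats a renormalization of the coupling constant, which we do not consider. Holomorphic dependence of ground states and their energies on parameters is studied in \cite{IIMS}.

One of our two tools is a dispersion relation in $\lambda$, Prop.~\ref{disp}. The matrix fact behind it is known. Densities of the same type occur in Hein\"avaara's tracial joint spectral measures \cite{He}. Dinh, Le and Vuong \cite{DLV} use the Herglotz function obtained by summing the eigenvalues of a pencil in a half-plane. Dispersion relations for ground state energies go back to work on the anharmonic oscillator \cite{LMSW}.

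The other tool is a Hilbert--Schmidt estimate on the ground state, uniform in the cutoff and valid for complex $\lambda$. It shows that adding a constant to $h_0$ changes each $E_{j,\Lambda}$ by a convergent amount. This reduces any coupling to a small one.

\subsection{Applications to QFT}

Take the neutral scalar field of mass $m>0$ on $\mathbb R^3$, perturbed by $\frac\lambda2\int\kappa(x){:}\hat\phi(x)^2{:}\,\d x$. Schwartz functions $\kappa$ are discussed in \cite{De}. Let $\kappa$ be merely real and bounded. Then $h_0=\sqrt{m^2-\Delta}$, and $h_1=g=\frac12h_0^{-1/2}\kappa h_0^{-1/2}$ is bounded. With $\omega_p=\sqrt{m^2+p^2}$ we have
\[
\Tr\gamma\gamma^*=c\int|\hat\kappa(P)|^2I(P)\,\d P,\qquad
I(P)=\int\frac{\d p}{\omega_p\omega_{P-p}(\omega_p+\omega_{P-p})^2}.
\]
By scaling, $I(P)$ is comparable to $(1+|P|)^{-1}$. Thm \ref{explicit} (3) and Lemma \ref{nec} therefore give a dichotomy. If $\kappa\in H^{-1/2}(\mathbb R^3)$, then $\hat H^\ren$ exists for every $\lambda$ and does not depend on the cutoff. Otherwise the dynamics possesses no quantization for any $\lambda\neq0$.

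\section{Finite dimensions}

\subsection{Notation}

The notation of this subsection will be used in any dimension. The 1-particle space is $\cW$. We identify $\otimes^2\cW$ with the Hilbert--Schmidt operators $\bar\cW\to\cW$, with norm $\|\cdot\|_2$. For symmetric $g$ we have $g^*=\bar g$. To a pair $h,g$ we associate
\[
A=\begin{bmatrix}h&g\\\bar g&\bar h\end{bmatrix},\qquad B=AS,\qquad
\hat H(h,g)=\d\Gamma(h)+\tfrac12\hat a^*(g)+\tfrac12\hat a(g),
\]
where $S=\diag(1,-1)$. A {\em quantization} of $B$ is a self-adjoint $\hat H$ such that $\e^{\i t\hat H}$ implements $\e^{\i tB}$. It is unique up to a constant. We write $\hat N=\d\Gamma(1)$ and
\[
A_0=\begin{bmatrix}h_0&0\\0&\bar h_0\end{bmatrix},\quad
V=\begin{bmatrix}h_1&g\\\bar g&\bar h_1\end{bmatrix},\quad
B_\lambda=(A_0+\lambda V)S,\quad LX=h_0X+X\bar h_0 .
\]
On tensors, $L=h_0\otimes1+1\otimes h_0$.

For symmetric $d$ with $\|d\|<1$ put
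\[
p=(1-dd^*)^{-1/2},\qquad R_d=\begin{bmatrix}p&-d\bar p\\-\bar dp&\bar p\end{bmatrix}.
\]
$R_d$ is positive and symplectic, with inverse $R_{-d}$. If $\|d\|_2<\infty$, it has an implementer $U_d$ with $U_d\Omega=\det(1-dd^*)^{1/4}\e^{\frac12\hat a^*(d)}\Omega$. In finite dimension,
\begin{equation}\label{dress}
\begin{aligned}
U_d^*\hat H(h,g)U_d&=\hat H(h',g')+c,\\
h'&=p(h+gd^*+dg^*+d\bar hd^*)p,\\
g'&=p(g+hd+d\bar h+dg^*d)\bar p,\\
c&=\Tr hdd^*p^2+\Re\Tr g^*d\bar p^2 .
\end{aligned}
\end{equation}
Indeed, $h',g'$ are the upper blocks of $R_{-d}AR_{-d}$, and $c$ is the expectation of $\hat H(h,g)$ in $U_d\Omega$.

\subsection{Dispersion relation}

Let $\dim\cW<\infty$, $h_0>0$ and $\alpha A_0\leq V\leq\beta A_0$, where $\alpha\leq0\leq\beta$. We call $\lambda\in\mathbb R$ {\em stable} if $1+\lambda s>0$ for all $s\in[\alpha,\beta]$. Set
\begin{equation}\label{rho}
\rho(s):=\frac1{2\pi}\sum_\zeta\max(\Im\zeta,0),
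\end{equation}
where $\zeta$ runs over the eigenvalues of $(V-sA_0)S$, with algebraic multiplicity. Outside $[\alpha,\beta]$ the matrix $V-sA_0$ is definite, so these eigenvalues are real and $\rho(s)=0$.

\begin{proposition}\label{disp}
With $\d\nu=\rho(s)\d s$, for stable $\lambda$ we have
\begin{equation}\label{E}
E(\lambda):=\inf\hat H(\lambda)=-\lambda^2\int\frac{\d\nu(s)}{1+\lambda s}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Im\mu>0$. If $(\mu A_0+V)u=\zeta Su$ with $u\neq0$, then
\[
\Im\zeta\,(u|Su)=\Im\mu\,(u|A_0u)>0.
\]
So $(\mu A_0+V)S$ has no real eigenvalues. Let $\Phi(\mu)$ be half the sum of its eigenvalues in the upper half-plane. Then $\Phi$ is holomorphic and $\Im\Phi\geq0$. By the continuity of eigenvalues, $\Im\Phi$ extends continuously to real $\mu$, with the value $\pi\rho(-\mu)$. The Herglotz representation gives
\[
\Phi(\mu)=c_1\mu+c_0-\int\frac{\rho(s)\d s}{s+\mu}.
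\]
For stable $\lambda$, the number $E(\lambda)+\frac12\Tr(h_0+\lambda h_1)$ is half the sum of the positive eigenvalues of $B_\lambda$ \cite[Thm 2.5]{De}. Hence $E$ is real analytic and $E(\lambda)=O(\lambda^2)$. For large imaginary $\mu$ we get $\Phi(\mu)=\frac12\Tr(\mu h_0+h_1)+\mu E(1/\mu)$. This identifies $c_0,c_1$ and proves (\ref{E}) near $0$. It extends to all stable $\lambda$ by analyticity.
\end{proof}

\subsection{Perturbation series}

By (\ref{E}), the Taylor coefficients and remainders of $E$ are
\begin{align}
E_j&=(-1)^{j-1}\int s^{j-2}\d\nu(s),\label{Ej}\\
E^{(n)}(\lambda):=E(\lambda)-\sum_{j=2}^n\lambda^jE_j&=(-1)^n\lambda^{n+1}\int\frac{s^{n-1}\d\nu(s)}{1+\lambda s}.\label{En}
\end{align}
In particular, for odd $n$,
\begin{equation}\label{two}
\frac{\lambda^{n+1}|E_{n+1}|}{\max(1+\lambda\alpha,1+\lambda\beta)}\leq-E^{(n)}(\lambda)\leq
\frac{\lambda^{n+1}|E_{n+1}|}{\min(1+\lambda\alpha,1+\lambda\beta)}.
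\end{equation}

Let us compute the lowest orders. Put $\gamma=L^{-1}g$ and $L_1X=h_1X+X\bar h_1$. By (\ref{dress}), for small $\lambda$ the ground state is $U_d\Omega$, where $Ld+\lambda(g+L_1d+dg^*d)=0$. Thus
\[
d=-\lambda\gamma+\lambda^2L^{-1}L_1\gamma-\lambda^3L^{-1}(L_1L^{-1}L_1\gamma+\gamma g^*\gamma)+O(\lambda^4).
\]
The vacuum component of the eigenvalue equation gives $E(\lambda)=\frac\lambda2\Tr g^*d$. Since $\Tr\gamma^*\gamma g^*\gamma=2\Tr h_0(\gamma\gamma^*)^2$, we obtain
\begin{equation}\label{low}
\begin{gathered}
E_2=-\tfrac12\|L^{-1/2}g\|_2^2,\qquad E_3=\Tr h_1\gamma\gamma^*,\\
E_4=-\Tr h_0(\gamma\gamma^*)^2-\tfrac12\|L^{-1/2}L_1\gamma\|_2^2 .
\end{gathered}
\end{equation}

From now on $n\geq1$, and $n_+$ is the smallest even integer greater than $n$.

\begin{lemma}\label{meas}
Let $\nu_\Lambda$ be a sequence of finite positive measures on $[\alpha,\beta]$. Define $E_{j,\Lambda}$ and $E^{(n)}_\Lambda$ by (\ref{Ej}), (\ref{En}). Assume:
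\begin{itemize}
\item[{\rm(P)}] If $r\geq0$ is even and $\int s^r\d\nu_\Lambda$ is bounded, then any two weak limit points of $s^r\nu_\Lambda$ differ by a multiple of $\delta_0$.
\end{itemize}
Then the following are equivalent:
\begin{enumerate}
\item $E^{(n)}_\Lambda(\lambda)$ converges for all stable $\lambda$.
\item It converges for $n_+-n$ distinct nonzero stable values of $\lambda$.
\item $E_{j,\Lambda}$ converges for $n<j\leq n_+$.
\end{enumerate}
In this case $s^{n_+-2}\nu_\Lambda$ has a weak limit $\sigma$ and, with $E_j=\lim E_{j,\Lambda}$,
\begin{equation}\label{limit}
\lim E^{(n)}_\Lambda(\lambda)=\sum_{n<j<n_+}\lambda^jE_j-\lambda^{n_+}\int\frac{\d\sigma(s)}{1+\lambda s}.
\end{equation}
\end{lemma}

\begin{proof}
Each condition implies that $E_{n_+,\Lambda}$ is bounded. For odd $n$ this follows from (\ref{two}). For even $n$ it follows from
\[
\frac{E_\Lambda^{(n)}(\lambda_1)}{\lambda_1^{n+1}}-\frac{E_\Lambda^{(n)}(\lambda_2)}{\lambda_2^{n+1}}
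=(\lambda_2-\lambda_1)\int\frac{s^n\d\nu_\Lambda(s)}{(1+\lambda_1s)(1+\lambda_2s)}.
\]
The function $s/(1+\lambda s)$ vanishes at $0$. So by (P), $E_\Lambda^{(n_+)}(\lambda)$ converges for all stable $\lambda$. The equivalence now follows from
\[
E_\Lambda^{(n)}(\lambda)=\sum_{n<j\leq n_+}\lambda^jE_{j,\Lambda}+E_\Lambda^{(n_+)}(\lambda).
\]
Under (3), all limit points of $s^{n_+-2}\nu_\Lambda$ have the same mass, so they coincide by (P). Then (\ref{En}) gives (\ref{limit}).
\end{proof}

\section{Arbitrary dimensions}

\subsection{Hamiltonians with a cutoff}

Let $\cW$ be separable. If $h$ is self-adjoint and $\|g\|_2<\infty$, then $\hat H(h,g)$ is essentially self-adjoint on the finite particle vectors in $\Dom\d\Gamma(h)$, and its closure is a quantization of $B$ \cite{Be,BD}.

Formula (\ref{dress}) remains true if $g,d$ are Hilbert--Schmidt and supported in a reducing subspace on which $h$ is bounded. Indeed, both sides quantize the same generator and have the same vacuum expectation.

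\begin{proposition}\label{reg}
Let $h_0\geq m>0$. Let $V$ be bounded and supported in a spectral subspace $\cW'$ on which $h_0$ is bounded. Assume $\|g\|_2<\infty$ and $\alpha A_0\leq V\leq\beta A_0$. Then (\ref{E})--(\ref{low}) hold with a unique finite positive measure $\nu$ on $[\alpha,\beta]$.
\end{proposition}

\begin{proof}
We may assume $\cW=\cW'$. Let finite rank projections $\Pi$ increase to $1$, and compress $h_0,h_1,g$ to $\Pi\cW$. This preserves the bounds on $V$. The finite particle vectors over the spaces $\Pi\cW$ form a core of $\hat H(\lambda)$, so $E_\Pi(\lambda)\to E(\lambda)$.

By (\ref{low}), the measures $\nu_\Pi$ have mass at most $\|g\|_2^2/4m$. Every weak limit point satisfies (\ref{E}), which determines it. So $\nu_\Pi\to\nu$. The formulas (\ref{low}) pass to the limit, because the compressions of $h_0,h_1$ converge strongly and those of $g$ converge in $\|\cdot\|_2$.
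\end{proof}

Let $\Lambda$ run through a sequence tending to $\infty$. A {\em cutoff} is a sequence of Borel functions $0\leq\chi_\Lambda\leq1$, equal to $1$ on $[-\Lambda,\Lambda]$ and to $0$ outside $[-C_0\Lambda,C_0\Lambda]$, with $C_0$ fixed. We set
\[
V_\Lambda=\chi_\Lambda(A_0)V\chi_\Lambda(A_0),\qquad
\hat H_\Lambda(\lambda)=\hat H(h_0+\lambda h_{1,\Lambda},\lambda g_\Lambda),
\]
where $h_{1,\Lambda},g_\Lambda$ are the blocks of $V_\Lambda$. Whenever we use $\hat H_\Lambda(\lambda)$, we assume $\|g_\Lambda\|_2<\infty$, so that it is defined.

The first line of (\ref{crit}) means the following identity of forms on $\Dom h_0\times\Dom\bar h_0$:
\begin{equation}\label{HS}
g=X+LY\quad\text{for some Hilbert--Schmidt }X,Y.\tag{HS}
\end{equation}
It implies $\|g_\Lambda\|_2<\infty$.

\subsection{Renormalized Hamiltonians}\label{setting}

From here through Subsect.~\ref{expl} we assume, unless stated otherwise, that {\em $h_0$ is bounded from below and $V$ is Hermitian on $\Dom A_0$, with relative bound zero.}

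We call $M\in\mathbb R$ {\em admissible} if $\inf(h_0+M)>0$. For such $M$ put
\begin{gather*}
k=h_0+M,\qquad K=A_0+M,\qquad L_M=L+2M,\\
b(M)=\|VK^{-1}\|,\qquad T=K^{-1/2}VK^{-1/2}.
\end{gather*}
Then $b(M)$ decreases to $0$ as $M\to\infty$, and $\|T\|\leq b(M)$ by interpolation. Let $[\alpha,\beta]$ be the smallest interval containing $0$ and the spectrum of $T$. We call $\lambda$ {\em $M$-stable} if it is stable for this interval. Every real $\lambda$ is $M$-stable for large $M$.

The weak integral $\gamma_M=\int_0^\infty\e^{-tk}g\e^{-t\bar k}\d t$ is the unique bounded solution of $L_M\gamma_M=g$. Condition (\ref{HS}) is equivalent to $\|\gamma_M\|_2<\infty$.

Prop.~\ref{reg} applies to $k$ and $V_\Lambda$, with the above $\alpha,\beta$ for all $\Lambda$. It describes
\[
E_\Lambda(\lambda,M):=\inf\big(\hat H_\Lambda(\lambda)+M\hat N\big)
\]
by a measure $\nu_\Lambda^M$. We denote the Taylor coefficients by $E_{j,\Lambda}(M)$ and the remainders by $E_\Lambda^{(n)}(\lambda,M)$.

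Fix an admissible {\em subtraction point} $M_0$, and define $\hat H^{(n)}(\lambda)$ by (\ref{lim}) with $E_{j,\Lambda}=E_{j,\Lambda}(M_0)$. If $h_0$ has a mass gap, the natural choice is $M_0=0$.

\begin{theorem}\label{main}
Let $n\geq1$. For any cutoff the following are equivalent:
\begin{enumerate}
\item $\hat H^{(n)}(\lambda)$ exists for all $\lambda\in\mathbb R$.
\item It exists for one nonzero $\lambda$ if $n$ is odd, or for two distinct nonzero $\lambda$ if $n$ is even.
\item (\ref{HS}) holds and $E_{j,\Lambda}$ converges for $n<j\leq n_+$.
\end{enumerate}
These conditions do not depend on $M_0$. If they hold, $\hat H^{(n)}(\lambda)$ is a quantization of $B_\lambda$. If in addition $M_0=0$ and $\lambda$ is $0$-stable, then $\hat H^{(n)}(\lambda)$ has a ground state and
\begin{equation}\label{inf}
\inf\hat H^{(n)}(\lambda)=\sum_{n<j<n_+}\lambda^jE_j-\lambda^{n_+}\int_{[\alpha,\beta]}\frac{\d\sigma(s)}{1+\lambda s}.
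\end{equation}
Here $E_j=\lim E_{j,\Lambda}$, and $\sigma=\lim s^{n_+-2}\nu^0_\Lambda$ is a positive measure of mass $|E_{n_+}|$.
\end{theorem}

In particular, for odd $n$ the infimum obeys the bounds (\ref{two}). The proof occupies the next three subsections.

\subsection{Diagonalization uniform in the cutoff}

\begin{lemma}\label{diag}
Let $M$ be admissible. Let $\lambda$ be real and $M$-stable, or complex with $|\lambda|b(M)\leq\frac14$. There are Hilbert--Schmidt operators $d_\Lambda=d_\Lambda(\lambda,M)$, holomorphic in $\lambda$, with the following properties.
\begin{enumerate}
\item $\sup_\Lambda\|d_\Lambda\|<1$, and $d_\Lambda$ converges in norm.
\item For real $\lambda$, $d_\Lambda$ is symmetric and
\begin{align*}
K+\lambda V_\Lambda&=R_{d_\Lambda}\diag(\omega_\Lambda,\bar\omega_\Lambda)R_{d_\Lambda},\\
\hat H_\Lambda(\lambda)+M\hat N&=U_{d_\Lambda}\d\Gamma(\omega_\Lambda)U_{d_\Lambda}^*+E_\Lambda(\lambda,M).
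\end{align*}
The operators $\omega_\Lambda$ have a common positive lower bound and converge in the norm resolvent sense.
\item If (\ref{HS}) holds, then $d_\Lambda$ converges in $\|\cdot\|_2$. For $|\lambda|b(M)\leq\frac14$ we have $\|d_\Lambda\|_2\leq C|\lambda|\,\|\gamma_M\|_2$ with an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $P_r$ be the spectral projection of $K$ onto $]r,\infty[$. For $r\geq r'>0$,
\[
\|P_rT\|\leq\|P_rTP_{r'}\|+\|P_rT(1-P_{r'})\|\leq2b(M+r')+b(M)\sqrt{r'/r}.
\]
So $\|P_rT\|\to0$, and $T_\Lambda:=\chi_\Lambda(A_0)T\chi_\Lambda(A_0)\to T$ in norm.

When dealing with one or two values of $\Lambda$, we work in a spectral subspace of $h_0$ of bounded energy that supports the cutoffs. There all operators are bounded. On its complement we put $d_\Lambda=0$ and $\omega_\Lambda=k$. No constant below depends on this subspace.

Apply Lemma \ref{graph} to $K^{1/2}(1+Y)K^{1/2}$, where $\Re(1+Y)$ is strictly positive. We get a holomorphic function $d(Y)$ with $\|d(Y)\|<1$ and $d(0)=0$. Set $d_\Lambda=d(\lambda T_\Lambda)$.

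The Schwarz lemma gives $\|d_\Lambda\|\leq\frac14$ if $|\lambda|b(M)\leq\frac14$. For real stable $\lambda$ we apply it to $z\mapsto d(z\lambda T_\Lambda)$ on a strip $-\epsilon<\Re z<1+\epsilon$ independent of $\Lambda$, and obtain $\sup\|d_\Lambda\|<1$. The Cauchy estimates give $\|d_\Lambda-d_{\Lambda'}\|\leq C\|T_\Lambda-T_{\Lambda'}\|$. This proves (1).

Now write $d=d_\Lambda$ and
\[
A=K+\lambda V_\Lambda,\qquad h=k+\lambda h_{1,\Lambda},\qquad D=\bar k+\lambda\bar h_{1,\Lambda}+\lambda\bar g_\Lambda d.
\]
The invariance of the graph of $d$ under $SA$ means $A\col d1=\col{-d}1D$. Hence
\begin{gather}
hd+dD=-\lambda g_\Lambda,\label{ric}\\
(1-d^*d)D=\col d1^*A\col d1,\qquad D^{-1}=\begin{bmatrix}0&1\end{bmatrix}A^{-1}\col{-d}1.\label{D}
\end{gather}
For both kinds of $\lambda$ we have $\pm\Im A\leq\Re A$. So Lemma \ref{sylv} applies to $\cS_\Lambda X:=hX+XD$, with $G=1-d^*d$. In particular, $d_\Lambda=-\lambda\cS_\Lambda^{-1}g_\Lambda$ is Hilbert--Schmidt.

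The operators $A^{-1}=K^{-1/2}(1+\lambda T_\Lambda)^{-1}K^{-1/2}$ converge in norm to $(K+\lambda V)^{-1}$. In the same way $h^{-1}$ converges in norm, and so does $D^{-1}$ by (\ref{D}).

(2): Symmetry follows from Lemma \ref{graph}. Equation (\ref{ric}) says that $g'=0$ in (\ref{dress}), which gives both identities with $\omega_\Lambda=h'$. The positive operators $\diag(\omega_\Lambda,\bar\omega_\Lambda)^{-1}=R_{d}A^{-1}R_{d}$ converge in norm to an injective operator. This proves (2).

(3): Choose $M'\geq M$ with $|\lambda|b(M')\leq\frac12$. Since $\|V_\Lambda u\|\leq b(M')\|(A_0+M')u\|$, we have
\[
\|Ku\|\leq\|Au\|+\tfrac12\|Ku\|+C\|u\|.
\]
Thus $KA^{-1}$ is bounded uniformly in $\Lambda$, and by (\ref{D}) so is $\bar kD^{-1}$. The same argument for $h^*$ bounds $h^{-1}k$. If $|\lambda|b(M)\leq\frac14$, the Neumann series bounds all three norms by $2$. Write
\[
L_MX=h(h^{-1}kX)+(X\bar kD^{-1})D.
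\]
Lemma \ref{sylv} shows that $\cS_\Lambda^{-1}L_M$ is uniformly bounded on $\otimes^2\cW$. The bound is absolute if $|\lambda|b(M)\leq\frac14$. Moreover,
\[
d_\Lambda=-\lambda\cS_\Lambda^{-1}L_M\gamma_{M,\Lambda},\qquad\gamma_{M,\Lambda}:=\chi_\Lambda(h_0)\gamma_M\chi_\Lambda(\bar h_0).
\]
This proves the estimate in (3).

Let primes refer to $\Lambda'$. Insert
\[
h'-h=h(h^{-1}-h'^{-1})h',\qquad D'-D=D'(D^{-1}-D'^{-1})D
\]
into $\cS_\Lambda^{-1}(\cS_{\Lambda'}-\cS_\Lambda)\cS_{\Lambda'}^{-1}$. By Lemma \ref{sylv},
\[
\|\cS_\Lambda^{-1}-\cS_{\Lambda'}^{-1}\|\leq C\big(\|h^{-1}-h'^{-1}\|+\|D^{-1}-D'^{-1}\|\big)\to0.
\]
We also have $\gamma_{M,\Lambda}\to\gamma_M$ in $\|\cdot\|_2$. Hence, for every Hilbert--Schmidt $X$ supported at bounded energies,
\[
\limsup_{\Lambda,\Lambda'\to\infty}\|d_\Lambda-d_{\Lambda'}\|_2\leq C\|\gamma_M-X\|_2 .
\]
Such $X$ are dense, so $d_\Lambda$ is a Cauchy sequence.
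\end{proof}

Let $\lambda$ be real and $M$-stable, and put $B_{\lambda,\Lambda}=(A_0+\lambda V_\Lambda)S$. By (2),
\begin{equation}\label{Bdiag}
B_{\lambda,\Lambda}+MS=R_{d_\Lambda}\diag(\omega_\Lambda,-\bar\omega_\Lambda)R_{d_\Lambda}^{-1}.
\end{equation}
Taking limits of the inverses gives the same formula without cutoff. So $B_\lambda+MS$ generates a symplectic group, which is the strong limit of the cutoff groups. Since $MS$ is bounded, the Dyson series shows that $B_\lambda$ also generates a symplectic group, and that
\begin{equation}\label{class}
\e^{\i tB_{\lambda,\Lambda}}\to\e^{\i tB_\lambda}\quad\text{strongly, for all }\lambda,t\in\mathbb R.
\end{equation}

\subsection{Existence of quantizations}

\begin{lemma}\label{nec}
If $\lambda\neq0$ and $B_\lambda$ possesses a quantization, then (\ref{HS}) holds. This is also true for arbitrary self-adjoint $h_0$ and bounded $V$.
\end{lemma}

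\begin{proof}
Write $B=B_\lambda$ and $S_t=\e^{\i tB}S\e^{-\i tB}$. By \cite[Thm 3.12]{De}, $B$ possesses a quantization iff $\|[S,\e^{\i tB}]\|_2\to0$ as $t\to0$. So $\|S_t-S\|_2$ is bounded on some interval $[0,\tau]$, and
\[
X:=\frac1\tau\int_0^\tau(S_t-S)\d t
\]
is Hilbert--Schmidt. As forms on $\Dom A_0$, we have $\i[B,S+X]=(S_\tau-S)/\tau$. The upper right block of this identity shows that
\[
2\lambda g+LX_{12}+\lambda[VS,X]_{12}
\]
is Hilbert--Schmidt. If $V$ is bounded, this is (\ref{HS}).

Otherwise $VK^{-1}$ is bounded, so $[VS,X]_{12}=kX'+X''\bar k$ with Hilbert--Schmidt $X',X''$. Both terms belong to $L_M(\otimes^2\cW)$, because $(k\otimes1)L_M^{-1}$ and $(1\otimes k)L_M^{-1}$ are contractions. Again we obtain (\ref{HS}).
\end{proof}

\begin{theorem}\label{impl}
For $\lambda\neq0$ the following are equivalent:
\begin{enumerate}
\item $B_\lambda$ possesses a quantization.
\item (\ref{HS}) holds.
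\item $\hat H_\Lambda(\lambda)-c_\Lambda$ converges for some real $c_\Lambda$.
\end{enumerate}
One can take $c_\Lambda=E_\Lambda(\lambda,M)$ for any $M$ such that $\lambda$ is $M$-stable. Any limit in (3) is a quantization of $B_\lambda$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Lemma \ref{nec}. The last statement, and hence (3)$\Rightarrow$(1), follows from (\ref{class}) and Lemma \ref{conv} (3).

Assume (2) and write $d=d_\Lambda(\lambda,M)$. By (\ref{dress}) and Lemma \ref{diag} (2),
\begin{multline*}
U_d^*\big(\hat H_\Lambda(\lambda)-E_\Lambda(\lambda,M)\big)U_d\\
=\hat H\big(\omega_\Lambda-Mp(1+dd^*)p,\,-2Mpd\bar p\big)-M\Tr dd^*p^2 .
\end{multline*}
By Lemmas \ref{diag} and \ref{conv}, the right hand side converges and $U_d$ converges strongly to a unitary operator.
\end{proof}

\subsection{Change of the subtraction point}

\begin{lemma}\label{shift}
Assume (\ref{HS}). For $j\geq2$ and admissible $M_1<M_2$,
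\[
E_{j,\Lambda}(M_2)-E_{j,\Lambda}(M_1)=\int_{M_1}^{M_2}e_{j,\Lambda}(M)\d M,
\]
where $e_{j,\Lambda}(M)$ converges as $\Lambda\to\infty$ and
\begin{equation}\label{ej}
|e_{j,\Lambda}(M)|\leq C\big(4b(M)\big)^{j-2}\|\gamma_M\|_2^2 .
\end{equation}
In particular, $E_{j,\Lambda}(M_2)-E_{j,\Lambda}(M_1)$ converges.
\end{lemma}

\begin{proof}
For $|\lambda|b(M)\leq\frac14$ put
\[
F=d_\Lambda(\bar\lambda,M)^*d_\Lambda(\lambda,M),\qquad e_\Lambda(\lambda,M)=\Tr F(1-F)^{-1}.
\]
By Lemma \ref{diag}, $e_\Lambda$ is holomorphic in $\lambda$, is bounded by $C|\lambda|^2\|\gamma_M\|_2^2$, and converges as $\Lambda\to\infty$. By the Cauchy formula, its Taylor coefficients $e_{j,\Lambda}(M)$ converge and satisfy (\ref{ej}).

For small real $\lambda$, $e_\Lambda(\lambda,M)$ is the expectation of $\hat N$ in the ground state of $\hat H_\Lambda(\lambda)+M\hat N$. By the variational principle, it is the slope of a supporting line of the concave function $M\mapsto E_\Lambda(\lambda,M)$. Hence
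\[
E_\Lambda(\lambda,M_2)-E_\Lambda(\lambda,M_1)=\int_{M_1}^{M_2}e_\Lambda(\lambda,M)\d M.
\]
We compare Taylor coefficients and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Thm \ref{main}]
By Thm \ref{impl}, each of the three conditions implies (\ref{HS}), so we assume it. By Lemma \ref{shift}, condition (3) does not depend on $M_0$.

{\bf Step 1.} {\em For every admissible $M$, the measures $\nu_\Lambda^M$ satisfy} (P).

Let $r$ be even, and suppose that the measures $\sigma_\Lambda^M:=s^r\nu_\Lambda^M$ have bounded mass. Let $M'>M$. By (\ref{Ej}) and Lemma \ref{shift}, all moments of $\sigma_\Lambda^{M'}-\sigma_\Lambda^M$ converge. In particular, the positive measures $\sigma^{M'}_\Lambda$ have bounded mass. All supports lie in $[-b(M),b(M)]$, so $\sigma_\Lambda^{M'}-\sigma_\Lambda^M$ converges weakly.

The difference of two limit points of $\sigma_\Lambda^M$ is therefore also the difference of two limit points of $\sigma_\Lambda^{M'}$. Hence it is supported in $[-b(M'),b(M')]$. Letting $M'\to\infty$, we see that it is a multiple of $\delta_0$.

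{\bf Step 2.} Given one or two values of $\lambda$, choose $M$ such that they are $M$-stable. Then
\begin{align*}
\hat H_\Lambda(\lambda)-\sum_{j=2}^n\lambda^jE_{j,\Lambda}(M_0)
={}&\big(\hat H_\Lambda(\lambda)-E_\Lambda(\lambda,M)\big)\\
&+\sum_{j=2}^n\lambda^j\big(E_{j,\Lambda}(M)-E_{j,\Lambda}(M_0)\big)+E_\Lambda^{(n)}(\lambda,M).
\end{align*}
The first term converges to a quantization of $B_\lambda$ by Thm \ref{impl}. The second converges by Lemma \ref{shift}. So $\hat H^{(n)}(\lambda)$ exists iff the numbers $E_\Lambda^{(n)}(\lambda,M)$ converge. By Step 1, Lemma \ref{meas} gives (2)$\Rightarrow$(3)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) is trivial.

{\bf Step 3.} If $M_0=0$ and $\lambda$ is $0$-stable, take $M=0$. By Lemmas \ref{diag} and \ref{conv},
\[
\hat H^{(n)}(\lambda)=U_d\,\d\Gamma(\omega)U_d^*+\lim E_\Lambda^{(n)}(\lambda,0),
\]
where $d=\lim d_\Lambda$ and $\omega=\lim\omega_\Lambda>0$. Now (\ref{limit}) gives (\ref{inf}).
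\end{proof}

\subsection{Explicit criteria}\label{expl}

In this subsection $k=h_0+M_0$, $\gamma=\gamma_{M_0}$ and $\hat H^\ren=\hat H^{(2)}$.

\begin{theorem}\label{explicit}
Let $\lambda\neq0$.
\begin{enumerate}
\item $\hat H^{(n)}(\lambda)$ exists if $\int_{M_0}^\infty b(M)^{n-1}\|\gamma_M\|_2^2\,\d M<\infty$. In particular, let $V(A_0+M_0)^{-\theta}$ be bounded, with $0\leq\theta<1$ and $(n-1)(1-\theta)>1$. Then $\hat H^{(n)}(\lambda)$ exists iff (\ref{HS}) holds.
\item If $h_1=0$, then $\hat H^\ren(\lambda)$ exists iff $\Tr\gamma\gamma^*+\Tr k(\gamma\gamma^*)^2<\infty$.
\item If $V$ is bounded, then $\hat H^\ren(\lambda)$ exists iff (\ref{HS}) holds.
\end{enumerate}
In all three cases the limit does not depend on the cutoff.
\end{theorem}

\begin{proof}
(1): For fixed $\Lambda$, (\ref{Ej}) and (\ref{low}) show that $E_{j,\Lambda}(M)\to0$ as $M\to\infty$. So $E_{j,\Lambda}=-\int_{M_0}^\infty e_{j,\Lambda}(M)\d M$. For $j>n$ this converges, by (\ref{ej}) and dominated convergence. In the special case, $b(M)=O(M^{\theta-1})$ and $\|\gamma_M\|_2\leq\|\gamma\|_2$.

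(2): Conjugation by $\Gamma(\i)$ changes the sign of $\lambda$. So odd orders vanish and $\hat H^{(2)}=\hat H^{(3)}$. By (\ref{low}), $E_{4,\Lambda}=-\|k^{1/2}\gamma_\Lambda\gamma_\Lambda^*\|_2^2$, where $\gamma_\Lambda=\chi\gamma\bar\chi$ and $\chi=\chi_\Lambda(h_0)$. Necessity follows from Thm \ref{main} and the lower semicontinuity of the norm. For sufficiency, write
\[
k^{1/2}\gamma_\Lambda\gamma_\Lambda^*=\chi k^{1/2}\gamma\gamma^*\chi-\chi k^{1/2}\gamma(1-\bar\chi^2)\gamma^*\chi.
\]
The first term converges in $\|\cdot\|_2$. Let $P$ be the spectral projection of $\bar h_0$ onto $]\Lambda,\infty[$. For large $\Lambda$, the norm of the second term is at most
\[
C\Lambda^{1/2}\|\gamma P\gamma^*\|_2=C\Lambda^{1/2}\|P\gamma^*\gamma P\|_2\leq C'\|P\bar k^{1/2}\gamma^*\gamma\|_2\to0.
\]

(3): Necessity follows from Thm \ref{impl}. Under (\ref{HS}), $\gamma_\Lambda\to\gamma$ in $\|\cdot\|_2$, while $V_\Lambda\to V$ boundedly and strongly. We have $\Tr k(\gamma_\Lambda\gamma_\Lambda^*)^2=\frac12\Tr\gamma_\Lambda^*\gamma_\Lambda g_\Lambda^*\gamma_\Lambda$. So (\ref{low}) shows that $E_{3,\Lambda}$ and $E_{4,\Lambda}$ converge.

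Finally, two cutoffs can be interlaced into one, so they give the same limit.
\end{proof}

Suppose that the condition in (2) holds, $M_0=0$ and $a:=\|h_0^{-1/2}g\bar h_0^{-1/2}\|<1$. The measure $\sigma$ is then even, and (\ref{inf}) gives
\[
\Tr h_0(\gamma\gamma^*)^2\leq-\inf\hat H^\ren(1)\leq\frac{\Tr h_0(\gamma\gamma^*)^2}{1-a^2}.
\]

\subsection{Bounded perturbations of an arbitrary free Hamiltonian}

The next theorem has the generality of \cite[Thm 3.18 (1)]{De}.

\begin{theorem}\label{bounded}
Let $h_0$ be any self-adjoint operator, $V$ be bounded and $\lambda\neq0$. Then $B_\lambda$ possesses a quantization iff (\ref{HS}) holds. In this case, for every $r>0$,
\[
\hat H_\Lambda(\lambda)+\tfrac{\lambda^2}2\big(g_\Lambda\big|1_{\{|L|>r\}}L^{-1}g_\Lambda\big)
\]
converges to a quantization of $B_\lambda$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{nec}. Assume (\ref{HS}). Then $\eta=1_{\{|L|>r\}}L^{-1}g$ and $g_0=1_{\{|L|\leq r\}}g$ are symmetric and Hilbert--Schmidt. Let $\eta_\Lambda$, $g_{0,\Lambda}$ be their cutoff versions. A change of $r$ changes the counterterm by a convergent amount, so we may assume $\|\lambda\eta\|_2\leq\frac12$.

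Put $d=-\lambda\eta_\Lambda$, which converges in $\|\cdot\|_2$. The operators $f:=Ld=\lambda(g_{0,\Lambda}-g_\Lambda)$ are uniformly bounded, and they converge strongly together with their adjoints. Apply (\ref{dress}) to $\hat H_\Lambda(\lambda)$. First,
\[
g'=\lambda p\big(g_{0,\Lambda}+h_{1,\Lambda}d+d\bar h_{1,\Lambda}+dg_\Lambda^*d\big)\bar p
\]
converges in $\|\cdot\|_2$.

Second, $d\bar h_0d^*=fd^*-h_0dd^*$. So $h'$ equals $ph_0p^{-1}=h_0+p[h_0,p^{-1}]$ plus a bounded strongly convergent term. The commutator $[h_0,dd^*]=fd^*-df^*$ is also bounded and strongly convergent. By the power series of $p^{-1}$, so is $[h_0,p^{-1}]$. Hence $h'$ converges in the strong resolvent sense.

Third, $\Tr h_0dd^*p^2=\frac12\Tr f^*d\bar p^2$, so
\[
c=\tfrac\lambda2\Re\Tr(g_\Lambda+g_{0,\Lambda})^*d\bar p^2+\lambda\Tr h_{1,\Lambda}dd^*p^2 .
\]
Here $\bar p^2-1$ converges in the trace norm and $(g_{0,\Lambda}|\eta_\Lambda)=0$. Thus $c+\frac{\lambda^2}2(g_\Lambda|\eta_\Lambda)$ converges. Lemma \ref{conv} completes the proof, since (\ref{class}) holds by the Dyson series.
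\end{proof}

\subsection{Form compact perturbations}

Now let $h_0\geq m>0$ and $M_0=0$. We replace the operator bound on $V$ by the assumption that $V=A_0^{1/2}TA_0^{1/2}$ as a form, with $T$ compact and self-adjoint. For $s\neq0$ put
\[
\rho(s)=\frac{|s|}{2\pi}\sum_\zeta\Im\zeta.
\]
The sum runs over the points of the upper half-plane where the Fredholm family $1-T/s-\zeta B_0^{-1}$ is not invertible, counted with multiplicity. We call these points {\em zeros}. They are the unstable frequencies at the coupling $-1/s$, and no cutoff enters their definition. In finite dimension we recover (\ref{rho}).

\begin{theorem}\label{compact}
\begin{enumerate}
\item The number of zeros is finite, and the conclusions of Lemma \ref{meas} hold for $\nu_\Lambda=\nu_\Lambda^0$. The measure in (\ref{limit}) is $\sigma=s^{n_+-2}\rho(s)\d s+c\delta_0$ with $c\geq0$.
\item Let $\lambda$ be stable. Then $\hat H^{(n)}(\lambda)$ exists iff $E_\Lambda^{(n)}(\lambda)$ converges and $\hat H_\Lambda(\lambda)-c_\Lambda$ converges for some real $c_\Lambda$. In this case $\inf\hat H^{(n)}(\lambda)=\lim E^{(n)}_\Lambda(\lambda)$.
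\end{enumerate}
\end{theorem}

\begin{proof}
(1): Put $Y=T/s$. In finite dimension, the spectral subspace of $S(A_0-V/s)$ for the upper half-plane is invariant, and the form $S$ vanishes on it. Hence so does the form $A_0-V/s$. The number of zeros is therefore at most the number of eigenvalues of $Y$ in $[1,\infty[$.

Next we prove a continuity property. Let compact self-adjoint $Y_l$ tend to $Y$ in norm. Let $B_{0,l}$ be self-adjoint, with $|B_{0,l}|\geq m$ and $B_{0,l}^{-1}\to B_0^{-1}$ strongly. Suppose that $1-Y_l-\zeta B_{0,l}^{-1}$ has at most $q$ zeros. We claim that the limit has at most $q$ zeros, and that $\sum\Im\zeta$ converges to its value for the limit.

The families $1-Y_l(1-\zeta B_{0,l}^{-1})^{-1}$ have the same zeros. By compactness they converge in norm, locally uniformly in the upper half-plane, and the limit is invertible for large imaginary $\zeta$. By the operator Rouch\'e theorem \cite{GS}, the zeros converge locally, with multiplicity. Zeros approaching the real axis contribute nothing in the limit.

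It remains to exclude zeros $\zeta_l\to\infty$. Let $(1-Y_l)x_l=\zeta_lB_{0,l}^{-1}x_l$ with $\|x_l\|=1$. Take the scalar product with $x_l$. Since $\zeta_l$ is not real, both sides vanish, so $(x_l|Y_lx_l)=1$. But $B_{0,l}^{-1}x_l\to0$, so $x_l\to0$ weakly. This contradicts the compactness of $Y$ and proves the claim.

Apply the claim first to the compressions in the proof of Prop.~\ref{reg}, with $\Pi h_0\Pi+\Pi^\perp h_0\Pi^\perp$ as the free Hamiltonian, and then to $T_\Lambda\to T$. The numbers of zeros stay bounded, by the finite dimensional estimate and the norm convergence. We may also let $s_l\to s$, so the convergence is locally uniform in $s\neq0$. Thus on $\mathbb R\setminus\{0\}$ each $\nu_\Lambda$ has a density, and these densities tend to $\rho$ locally uniformly. This gives (P) and the form of $\sigma$.

(2): Parts (1) and (2) of Lemma \ref{diag} used only $\|T_\Lambda-T\|\to0$, so they hold here with $M=0$. By Lemma \ref{conv}, it suffices to show that the convergence of $\hat H_\Lambda(\lambda)-c_\Lambda$ implies that of $d_\Lambda$ in $\|\cdot\|_2$.

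Write $B_\Lambda=B_{\lambda,\Lambda}$, and let $p_t,q_t$ be the upper blocks of $\e^{\i tB_\Lambda}$. By (\ref{Bdiag}), these groups are bounded uniformly in $t,\Lambda$ and converge strongly with their adjoints. By the formula for implementers \cite[Thm 3.8]{De}, the vector $\e^{\i t(\hat H_\Lambda(\lambda)-c_\Lambda)}\Omega$ equals, up to a phase,
\[
\det(1+q_tq_t^*)^{-1/4}\e^{-\frac12\hat a^*(q_t\bar p_t^{-1})}\Omega.
\]
It converges locally uniformly in $t$. By Lemma \ref{conv} (3) the limit has the same form, so its vacuum component is nonzero. The two-particle component then shows that $q_t$ converges in $\|\cdot\|_2$. The vacuum component bounds $\|q_t\|_2$ uniformly for small $t$, and the group law gives $\|q_t\|_2\leq C(1+|t|)$.

Let $\omega_\Lambda\geq\delta>0$. Choose a Schwartz function $f$ with $\int f=1$ and Fourier transform supported in $[-\delta,\delta]$. Then
\[
X_\Lambda=\int f(t)\big(\e^{\i tB_\Lambda}S\e^{-\i tB_\Lambda}-S\big)\d t
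\]
converges in $\|\cdot\|_2$. By (\ref{Bdiag}) and the choice of $f$, the operator $R_{d_\Lambda}^{-1}(S+X_\Lambda)R_{d_\Lambda}$ is block diagonal. So $S+X_\Lambda$ commutes with $R_{d_\Lambda}SR_{d_\Lambda}^{-1}=R_{d_\Lambda}^2S$. Hence $[S,R_{d_\Lambda}^2S]=-[X_\Lambda,R_{d_\Lambda}^2S]$ converges in $\|\cdot\|_2$. Its upper right block is $4pd_\Lambda\bar p$, so $d_\Lambda$ converges in $\|\cdot\|_2$.
\end{proof}

\subsection{Examples}

We take $M_0=0$. The {\em sharp} cutoff is $\chi_\Lambda=1_{[-\Lambda,\Lambda]}$.

\begin{example}[Independent modes, as in \cite{BD}]
Let $h_0,h_1,g$ be diagonal, with entries $\omega_l$, $s_l\omega_l$, $\epsilon_l\omega_l$, where $\omega_l\to\infty$ and $s_l,\epsilon_l\to0$. The $l$th mode contributes a semicircle to $\rho$:
\[
\frac{\omega_l}{2\pi}\sqrt{\big(\epsilon_l^2-(s-s_l)^2\big)_+}.
\]
A single narrow semicircle shows that the constants in (\ref{two}) are optimal.

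If $s_l=0$ and $n$ is odd, then $\hat H^{(n)}$ exists iff $\sum\epsilon_l^2$ and $\sum\omega_l\epsilon_l^{n+1}$ are finite. So any even order can be the last one that has to be subtracted. For $\epsilon_l=1/l$ and $\omega_l=2^l$, quantizations exist but no finite order suffices.

Next let $s_l=\epsilon_l=\omega_l^{\theta-1}=(\sqrt l\log(l+1))^{-1}$. Then (\ref{HS}) holds and $VA_0^{-\theta}$ is bounded, but $E_{n+1,\Lambda}$ diverges whenever $(n-1)(1-\theta)<1$. Thus the threshold in Thm \ref{explicit} (1) cannot be lowered. We have settled the case of equality only for $\theta=0$, in Thm \ref{explicit} (3).

Finally, let $n$ be even, $s_l=(-1)^ll^{-1/2}$ and $\epsilon_l=2^{-l}|s_l|$. Choose $\omega_l$ so that the $l$th mode contributes $(-1)^ll^{-1/2}$ to $E^{(n)}(\frac12)$. For the sharp cutoff, $\hat H^{(n)}(\frac12)$ exists, while $E_{n+2,\Lambda}$ diverges like the harmonic series. So two values of $\lambda$ are needed in Thm \ref{main} (2).
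\end{example}

\begin{example}[Dependence on the cutoff]
Take the direct sum over $l\geq1$ of the blocks
\[
h_0=8^l\begin{bmatrix}1&0\\0&2\end{bmatrix},\qquad
h_1=\frac{8^l}l\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
g=3\cdot4^l\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
The relative bound is zero and (\ref{HS}) holds. Suppose that $\chi_\Lambda$ takes the values $1$ and $x$ on the two modes of a block. By (\ref{low}), the block contributes
\[
\frac{2^l}lx^2(1-x^2)\ \text{ to }E_{3,\Lambda},\qquad
-\frac{3x^4}{2^l}-\frac{2^l}{3l^2}x^2(1-x^2)^2\ \text{ to }E_{4,\Lambda}.
\]
For $n=2,3$ the conditions of Thm \ref{main} hold for the sharp cutoff. They fail if $\Lambda=8^l$ and $\chi_\Lambda(2\Lambda)=\frac12$. So a general criterion has to involve the cutoff.
\end{example}

\begin{example}[Form bounds do not suffice]
Consider three modes with the Hamiltonian
\[
\hat a^*\hat a+\hat b^*\hat b+\omega\hat c^*\hat c+\lambda\epsilon\sqrt\omega\,(\hat a^*\hat c^*+\hat a\hat c+\hat b^*\hat c+\hat c^*\hat b),\qquad\omega\geq2.
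\]
Here $\|T\|=\sqrt2\epsilon$ and $\|\gamma\|_2^2\leq2\epsilon^2/\omega$. With $x=\lambda\epsilon\sqrt\omega$, the matrix $S(A_0+\lambda V)$ is the direct sum of $Q$ and $-Q$, where
\[
Q=\begin{bmatrix}1&x&0\\x&\omega&x\\0&-x&-1\end{bmatrix},\qquad
(Q-\zeta)^{-1}_{13}=\frac{\lambda^2\epsilon^2}{2\lambda^2\epsilon^2-(1-\zeta/\omega)(1-\zeta^2)}.
\]
Let $\zeta_-$ be the root of the denominator near $-1$. Since $\Tr Q=\omega$, we have $E(\lambda)=-\zeta_--1$. This is analytic in $\lambda^2\epsilon^2$ and $1/\omega$, so $|E_6|\leq C\epsilon^6$ uniformly in $\omega$.

Let $\lambda=1$, $\epsilon\leq\frac12$ and $\mu=\sqrt{1-2\epsilon^2}$. By residues, as $\omega\to\infty$,
\[
|(\e^{\i Q})_{13}|\to\epsilon^2\frac{\sin\mu}\mu>\frac{\epsilon^2}2.
\]
Up to a sign, this entry belongs to the off-diagonal block of $\e^{\i B_1}$.

Now take $16^l$ copies with $\epsilon=2^{-l}$, for $l\geq1$. Choose $\omega_l\geq8^l$ so large that $|(\e^{\i Q})_{13}|\geq\epsilon^2/2$. Then $T$ is compact, $\|T\|<1$, (\ref{HS}) holds, and $E_{6,\Lambda}$ converges for the sharp cutoff. So (\ref{crit}) holds with $n=5$. But the off-diagonal block of $\e^{\i B_1}$ is not Hilbert--Schmidt. By Shale's theorem, $B_1$ possesses no quantization.
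\end{example}

\appendix
\section{Appendix}

The facts collected here are standard. We include the short proofs.

\subsection{Convergence on Fock spaces}

\begin{lemma}\label{conv}
\begin{enumerate}
\item If $h_\Lambda\to h$ in the strong resolvent sense and $g_\Lambda\to g$ in $\|\cdot\|_2$, then $\hat H(h_\Lambda,g_\Lambda)\to\hat H(h,g)$.
\item If $d_\Lambda\to d$ in $\|\cdot\|_2$ and $\|d\|<1$, then $U_{d_\Lambda}\to U_d$ strongly.
\item If quantizations of $B_\Lambda$ converge to $\hat H$ and $\e^{\i tB_\Lambda}\to\e^{\i tB}$ strongly, then $\hat H$ is a quantization of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Expand the unitary group in the Dyson series around $\d\Gamma(h_\Lambda)$. On a unit vector with at most $q$ particles, the $j$th term is bounded by $(|t|\|g_\Lambda\|_2)^j(q+2)(q+4)\cdots(q+2j)/j!$. Each term converges. So the groups converge strongly for small $t$, and hence for all $t$.

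(2): $U_d\Omega$ is continuous in $d$, and $U_d\e^{\i\hat\phi(y)}\Omega=\e^{\i\hat\phi(R_dy)}U_d\Omega$. The Weyl operators $\e^{\i\hat\phi(y)}$ are strongly continuous in $y$, and the coherent vectors are total.

(3): Pass to the limit in $\e^{\i t\hat H_\Lambda}\e^{\i\hat\phi(y)}\e^{-\i t\hat H_\Lambda}=\e^{\i\hat\phi(\e^{\i tB_\Lambda}y)}$.
\end{proof}

\subsection{Invariant graphs and the Sylvester equation}

The first lemma comes from the theory of exponential dichotomy \cite{DK}.

\begin{lemma}\label{graph}
Let $A$ be bounded on $\cW\oplus\bar\cW$, with $\Re A\geq\delta>0$. Then $SA$ has no spectrum on $\i\mathbb R$. Its spectral subspace for the left half-plane is $\{(dw,w):w\in\bar\cW\}$, where $\|d\|<1$ and $d$ is holomorphic in $A$. If $A$ is given by a self-adjoint $h$ and a symmetric $g$, then $d$ is symmetric.
\end{lemma}

\begin{proof}
For real $\tau$ we have $\Re(A-\i\tau S)\geq\delta$, so this operator is invertible. Let $\mathcal X_\pm$ be the spectral subspaces for the right and left half-plane. For $u\in\mathcal X_\pm$ the vector $u_t=\e^{\mp tSA}u$ decays, and
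\[
\pm(u|Su)=2\int_0^\infty\Re(u_t|Au_t)\d t\geq c\|u\|^2 .
\]
So $\mathcal X_-$ is the graph of a strict contraction defined on a closed subspace of $\bar\cW$. Suppose that $w\neq0$ is orthogonal to this subspace. Then $S$ is negative on $\mathcal X_-+\mathbb C(0,w)$. But this space is larger than $\mathcal X_-$, so it meets $\mathcal X_+$ nontrivially, a contradiction. The holomorphy of $d$ follows from that of the Riesz projection.

In the last case, conjugation shows that $\mathcal X_+=\{(v,\bar dv):v\in\cW\}$. The subspaces $\mathcal X_\pm$ are $S$-orthogonal, which gives $\bar d=d^*$.
\end{proof}

\begin{lemma}\label{sylv}
Let $h,Q$ be bounded operators with strictly positive real parts, such that $\pm\Im h\leq\Re h$ and $\pm\Im Q\leq\Re Q$. Let $0<c\leq G\leq1$ and $D=G^{-1}Q$. Then $\cS X=hX+XD$ is invertible on bounded operators and on Hilbert--Schmidt operators. It commutes with $X\mapsto hX$ and $X\mapsto XD$, and
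\[
\|hX\|_2,\ \|XD\|_2\leq c^{-1/2}\|\cS X\|_2 .
\]
\end{lemma}

\begin{proof}
$D$ is similar to $\tilde D=G^{-1/2}QG^{-1/2}$, which satisfies the same hypotheses as $Q$. So the spectra of $h$ and $D$ lie in the open right half-plane. Left and right multiplications commute, hence their sum $\cS$ is invertible.

Put $h_\pm=\Re h\pm\Im h\geq0$, and define $\tilde D_\pm\geq0$ in the same way. Then
\[
2\Re\Tr(hY)^*Y\tilde D=\Tr Y^*h_+Y\tilde D_++\Tr Y^*h_-Y\tilde D_-\geq0.
\]
Hence $\|hY\|_2^2+\|Y\tilde D\|_2^2\leq\|hY+Y\tilde D\|_2^2$. Take $Y=XG^{-1/2}$, and note that $hY+Y\tilde D=(\cS X)G^{-1/2}$.
\end{proof}

\end{document}
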